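\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\pinf}{\partial_\infty}

\title[Minimal Laminations and Foliations of the Grassmann Bundle]{Minimal Laminations and Foliations of the Grassmann Bundle for Arbitrary Metrics on Hyperbolic 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed hyperbolic 3-manifold and $\mathcal F$ the foliation of $Gr_2(M)$ by (lifts of) totally geodesic planes. For every Riemannian metric on $M$ we construct a lamination in $Gr_2(M)$ by least area planes that is semiconjugate to $\mathcal F$. We show that a minimal foliation conjugate to $\mathcal F$ exists if and only if every round circle at infinity spans only one least area plane. Along a path of metrics the foliation persists until a bounded Jacobi field appears, and the absence of such fields is equivalent to Lipschitz stability of the foliation. In the last part of the paper we construct metrics with sectional curvature arbitrarily close to $-1$ for which there is no such foliation.
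\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
Let $M=\Gamma\backslash\HH$ be a closed hyperbolic 3-manifold with metric $g_{hyp}$. The totally geodesic planes of $\HH$, lifted by their tangent planes, give a foliation $\mathcal F$ of the Grassmann bundle $Gr_2(M)$. Call a Riemannian metric $g$ on $M$ \textit{foliated} if $Gr_2(M)$ has a foliation by lifts of immersed $g$-minimal surfaces that is the image of $\mathcal F$ under a homeomorphism. Our starting point is the following theorem of Lowe \cite{lowe}, which builds on work of Gromov \cite{gromov}.

\begin{thm}[Lowe] \label{lowe}
Let $g_t$ be a smooth path of negatively curved metrics with $g_0=g_{hyp}$. Then $g_t$ is foliated for as long as the function
\[
V=|A|^2+Ric(\nu,\nu)
\]
stays bounded above by a negative constant on the leaves. Here $A$ is the second fundamental form of a leaf and $\nu$ is its unit normal.
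\end{thm}

In this paper we remove the path, the sign of the curvature, and the condition on $V$. We show what survives of $\mathcal F$ in an arbitrary metric, and we determine exactly which metrics are foliated.

A \textit{least area plane} is a properly embedded plane in $(\HH,g)$ whose compact subdisks minimize area among disks with the same boundary. It \textit{spans} a circle $C\subset S^2=\pinf\HH$ if $C$ is its set of accumulation points at infinity. Our laminations and foliations have smooth leaves and are transversely continuous. The main result is the following.

\begin{thm} \label{main}
Let $g$ be any smooth Riemannian metric on $M$. There is a compact set $\Lambda_g\subset Gr_2(M)$, laminated by lifts of least area planes spanning round circles, and a continuous surjection $\Psi:\Lambda_g\to Gr_2(M)$ with the following properties. In $Gr_2(\HH)$, the lift of $\Psi$ maps each leaf diffeomorphically onto the totally geodesic leaf that spans the same circle. Almost every round circle is spanned by exactly one leaf.

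Moreover, the following are equivalent.
\begin{itemize}
\item[(a)] The metric $g$ is foliated.
\item[(b)] Every round circle is spanned by only one least area plane.
\item[(c)] For every round circle $C$, there is only one connected properly immersed minimal surface (regarded as a subset of $\HH$) whose accumulation points at infinity lie in $C$.
\end{itemize}
When these hold, $\Lambda_g=Gr_2(M)$, the map $\Psi$ is a homeomorphism, and the foliation in \textup{(a)} is unique.
\end{thm}

\subsection{Stability of the Foliations}
Let $J=\Delta+V$ be the Jacobi operator of a minimal surface. A \textit{Jacobi field} is a solution of $Ju=0$. Call a foliated metric \textit{nondegenerate} if no leaf in $\HH$ carries a nonzero bounded Jacobi field.

\begin{thm} \label{path}
Let $\{g_t:t\in[0,1]\}$ be a smooth path of Riemannian metrics with $g_0=g_{hyp}$. Then either every $g_t$ is foliated and nondegenerate, or there is $T\in(0,1]$ with the following property. The metric $g_t$ is foliated and nondegenerate for $t<T$, and as $t\nearrow T$ some sequence of leaves converges to a $g_T$-least area plane with a positive Jacobi field that attains its maximum.
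\end{thm}

If $V\leq0$ on this last plane, then the Jacobi field is subharmonic, hence constant, and $V\equiv0$. So Theorem \ref{path} contains Theorem \ref{lowe}. It goes strictly further unless $V$ vanishes identically on a complete plane.

The next theorem says in what sense this criterion is optimal. For a foliated metric put
\[
\lambda(g)=\inf_{\phi}\ \max_{Gr_2(M)}\frac{J\phi}{\phi},
\]
where $\phi$ ranges over the positive functions on $Gr_2(M)$ that are continuous together with their first two derivatives along the leaves. The condition in Theorem \ref{lowe} corresponds to the test function $\phi=1$.

\begin{thm} \label{stability}
If $g$ is foliated then $\lambda(g)\leq0$, and the following are equivalent.
\begin{itemize}
\item[(i)] $\lambda(g)<0$.
\item[(ii)] The metric $g$ is nondegenerate.
\item[(iii)] There is a constant $C$ such that every $g'$ in some $C^\infty$ neighborhood of $g$ is foliated, and the leaves for $g$ and $g'$ spanning the same circle are at Hausdorff distance at most $C\|g'-g\|_{C^1}$.
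\end{itemize}
\end{thm}

\subsection{Non-Existence in Almost Constant Curvature}
Lowe constructed negatively curved metrics that are not foliated on certain manifolds containing a totally geodesic surface. He left open whether his examples can be reached from $g_{hyp}$ through negatively curved metrics. He also asked whether his construction of the foliations applies along every path with curvature between $-3/2$ and $-1$, noting that the answer might depend on $M$ \cite[Sections 1 and 3]{lowe}. After rescaling, the next theorem shows that no pinching constant works for all $M$.

\begin{thm} \label{example}
For every $\epsilon>0$ there is $R$ such that the following holds. If $M$ contains an embedded ball of radius $R$, then there is a smooth path $\{g_t:t\in[0,1]\}$ of metrics with sectional curvatures in $(-1-\epsilon,-1+\epsilon)$ such that $g_0=g_{hyp}$ and $g_1$ is not foliated. Along this path $\max V$ becomes positive strictly before the time $T$ of Theorem \ref{path}.
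\end{thm}

By residual finiteness, every closed hyperbolic 3-manifold has a finite cover to which this applies.

\begin{rem}
We do not know whether a degenerate foliated metric can have a neighborhood consisting of foliated metrics. By Theorem \ref{stability} the leaves could not then vary in a Lipschitz way. We also do not know whether every $M$ has a negatively curved metric that is not foliated.
\end{rem}

\subsection{Related Work}
Alvarez-Lefeuvre-Lowe-Smith \cite{alls1} recently solved the analogous problem on a compact mean-convex 3-ball. They obtain a smooth foliation when every round circle in the boundary bounds a unique minimal disk and this disk is strictly stable, and in \cite{alls2} they give explicit curvature conditions under which that is so. For surfaces of constant extrinsic curvature, Alvarez-Lowe-Smith \cite{als} obtained a foliation for every negatively curved metric on $M$. Theorem \ref{main} is in the spirit of the work of Moser \cite{moser} and Bangert \cite{bangert} on minimal laminations of tori.

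Like Lowe, we follow Anderson \cite{anderson} in constructing planes as limits of disks. For arbitrary metrics on $M$, Gabai \cite{gabai} showed that such limits are laminations by planes staying near the convex hull (see also \cite{bl}), and Soma \cite{soma} obtained properly embedded planes. We need convergence with multiplicity one and uniform estimates, and we give a direct argument for round circles. Generic uniqueness of least area planes is due to Coskunuzer \cite{cosk}.

The absence of bounded Jacobi fields is used as a stability condition by Mart\'in-White \cite{mw}. The number $\lambda(g)$ is a foliated version of the principal eigenvalue of \cite{bnv}, and condition (iii) is modeled on the absolute structural stability of Franks \cite{franks}. Our examples combine a slow twisting of the metric, as in Farrell-Jones \cite{fj}, with curves of the kind Anderson used to produce area minimizers of positive genus.

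\section{Outline and Conventions}
In Section \ref{planes} we construct a compact family of least area planes. In Sections \ref{lamination} and \ref{foliation} we prove Theorem \ref{main}. Section \ref{stabsect} contains the proofs of Theorems \ref{path} and \ref{stability}, and Section \ref{exsect} that of Theorem \ref{example}.

Unless we say otherwise, balls, half-spaces and neighborhoods $N_r(\cdot)$ in $\HH$ are hyperbolic, while area and minimality refer to $g$. The \textit{depth} of a point in a half-space is its distance from the complement. We write $\pinf Y$ for the accumulation set of $Y$ in $S^2$, and $\mathcal P$ for the 3-manifold of geodesic planes.

A \textit{stack} through $P\in\mathcal P$ is the family $\{P_t\}_{t\in\mathbb R}$ of planes perpendicular to an oriented geodesic, with $P_0=P$. It determines what is above and what is below. We often use the following observation.
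\begin{equation} \label{bounded}
\text{If }\pinf Y\subset\pinf P,\text{ then }Y\cap\bigcup_{t\geq t_1}N_r(P_t)\text{ is bounded for all }r,t_1>0.
\end{equation}

A \textit{least area disk} is an embedded disk that minimizes area among all Lipschitz maps of the disk with the same boundary. We use four standard facts; see also \cite{cm}.
\begin{itemize}
\item[(F1)] A smooth Jordan curve on the boundary of a strictly convex Riemannian 3-ball bounds a smooth least area disk in the ball. The disk meets the boundary sphere transversely, and only along the curve \cite{my}.
\item[(F2)] In bounded geometry, the second fundamental form of a two-sided stable minimal surface and its derivatives are uniformly bounded at distance at least $1$ from the boundary \cite{schoen}.
\item[(F3)] If two minimal surfaces meet at $p$ and do not coincide near $p$, then near $p$ their intersection consists of $2k\geq2$ arcs leaving $p$ in distinct directions. The surfaces cross transversely along these arcs away from $p$, and $k\geq2$ exactly when they are tangent at $p$. Connected complete minimal surfaces that share an open set have the same image.
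\item[(F4)] Two least area disks whose interiors share a Jordan curve share an open set. This is the exchange and round-off argument of Meeks-Yau \cite{my}.
\end{itemize}

\section{Construction of the Planes} \label{planes}

\subsection{Trapping Least Area Disks}
The first lemma is a version of an estimate of Gabai \cite{gabai}. We prove it because we need it for metrics that are not $\Gamma$-invariant.

\begin{lem} \label{trap}
Consider a metric on $\HH$ that is bi-Lipschitz to $g_{hyp}$, with bounded curvature and positive injectivity radius. There is $D$, depending only on these bounds, such that for every least area disk $\Delta$ and closed half-space $H$:
\begin{enumerate}
\item if $\partial\Delta\subset H$, then $\Delta\subset N_D(H)$;
\item every point of $\Delta$ at depth more than $D$ in $H$ is joined to $\partial\Delta$ by a path in $\Delta\cap H$.
\end{enumerate}
\end{lem}

\begin{proof}
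For (1), let $x\notin H$ be a point of $\Delta$ farthest from $H$. Choose upper half-space coordinates $(w,z)\in\mathbb R^2\times(0,\infty)$ with $x=(0,1)$ and $H=\{|w|^2+z^2\geq\rho^2\}$. Suppose that $\rho\geq2\sigma^2$, where $\sigma\geq2$ and $\Delta$ is transverse to $\{z=\sigma\}$. It suffices to bound $\sigma$.

For $1\leq s\leq\sigma$ let $Q_s=\{|w|\leq s\sigma,\ z\leq\sigma\}$. On $Q_s$ we have $|w|^2+z^2\leq\rho^2/2$, so $Q_s$ misses $\partial\Delta$. Outside $H$,
\[
\sinh d((w,z),H)=\frac{\rho^2-|w|^2-z^2}{2\rho z},
\]
so the choice of $x$ gives $z\geq1/2$ on $\Delta\cap Q_s$. Let $\Omega_s$ be the component of $\Delta\cap Q_s$ containing $x$. Let $a(s)$ be its hyperbolic area, and $l(s)$ the hyperbolic length of its intersection with the side $\{|w|=s\sigma\}$. Since $|w|/\sigma$ has gradient of length at most $1$ on $Q_s$, the coarea formula gives $a'\geq l$ almost everywhere.

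For almost every $s$, one boundary curve $\gamma$ of $\Omega_s$ bounds a subdisk of $\Delta$ containing $\Omega_s$. It also bounds a compact disk $\beta$ in $\partial Q_s$. The top of $Q_s$ has hyperbolic area $\pi s^2$. Every point of $\beta$ on the side lies vertically above a point of $\gamma$, so this part of $\beta$ has hyperbolic area at most $l(s)$, and also at most $4\pi s\sigma$. Since $\Delta$ is least area, there is a constant $\kappa$ with
\[
a(s)\leq\kappa(\pi s^2+a'(s)),\qquad a(s)\leq5\pi\kappa\sigma^2.
\]
The function $a$ is nondecreasing, so integrating $(e^{-s/\kappa}a)'\geq-\pi s^2e^{-s/\kappa}$ gives
\[
e^{-1/\kappa}a(1)\leq5\pi\kappa\sigma^2e^{-\sigma/\kappa}+2\pi\kappa^3.
\]
Thus $a(1)$ is bounded independently of $\sigma$. On the other hand $\Omega_1$ joins $x$ to $\partial Q_1$, which is at distance at least $\log\sigma$ from $x$. The monotonicity formula in small balls along the way gives $a(1)\geq c\log\sigma$. This bounds $\sigma$.

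For (2), shrink $H$ slightly so that $\partial H$ is transverse to $\Delta$. A component of $\Delta\cap H$ that misses $\partial\Delta$ lies in a subdisk with boundary in $\partial H$. Apply (1) to this subdisk and the complementary half-space.
\end{proof}

Let $B$ be a ball of radius at least $3$. Using a fixed cutoff function of the distance to $\partial B$, interpolate between $g$ and $g_{hyp}$ to get a metric $g_B$. It equals $g$ at points of $B$ at distance at least $2$ from $\partial B$, and equals $g_{hyp}$ near $\partial B$ and outside $B$. If $P\in\mathcal P$ meets the interior of $B$, let $\Delta(P,B)$ be any $g_B$-least area disk bounded by $P\cap\partial B$, as in (F1). It is least area in all of $\HH$, since the retraction onto $B$ does not increase area. By Lemma \ref{trap} it lies in $N_D(P)$, where $D$ is independent of $P$ and $B$ and locally uniform in $g$.

\subsection{Limit Sheets}
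Suppose that $g_n\to g$ smoothly, that $P_n\to P$, and that the balls $B_n$ eventually contain each compact set. Let $\Delta_n=\Delta(P_n,B_n)$ be formed using $g_n$. If $x_n\in\Delta_n$ is a bounded sequence, then by (F2) a subsequence of the pointed surfaces $(\Delta_n,x_n)$ converges smoothly to a complete connected minimal immersion $L\to N_D(P)$. We call $L$ a \textit{sheet}. A \textit{ray} in $L$ is a path that converges to a point of $S^2$.

\begin{lem} \label{sheet}
Let $W$ be a closed ball. There is $\theta>0$ such that every sheet $L$ meeting $W$ has the following properties.
\begin{enumerate}
\item $L$ is a plane whose compact subdisks minimize area, and the components of the preimage in $L$ of any closed ball are compact.
\item $\pinf L$ contains an arc of $\pinf P$ of spherical length at least $\theta$.
\item The endpoints of rays are dense in $\pinf L$.
\end{enumerate}
\end{lem}

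\begin{proof}
(1) For a generic ball $W'$, each component of $\Delta_n\cap W'$ lies in a subdisk with boundary on $\partial W'$. It therefore has area at most that of $\partial W'$. By (F2), the components of the intersection with a slightly smaller ball have bounded intrinsic diameter, which gives the compactness. A Jordan curve in $L$ is a limit of Jordan curves in $\Delta_n$. These bound subdisks of bounded area, hence of bounded diameter, which converge to an area-minimizing subdisk of $L$. Finally $L$ is not compact, since otherwise it would be diffeomorphic to $\Delta_n$.

(2) Take $x\in L\cap W$. For generic large $r$, the point $x$ lies in a subdisk of $L$ bounded by a curve $\gamma_r$ on the sphere of radius $r$ about $x$. By Lemma \ref{trap}(1), applied to the approximating disks, $\gamma_r$ lies in no half-space at distance more than $D+1$ from $x$. So its visual diameter from $x$ is bounded below. A Hausdorff limit of the $\gamma_r$ is a connected subset of $\pinf P$ with diameter bounded below.

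(3) Work in the ball model, and let $H_0$ be a small half-space neighborhood of a point $\xi\in\pinf L$. It contains points of $L$ of depth more than $D$. By Lemma \ref{trap}(2) and part (1), such a point lies in an unbounded component of $L\cap H_0$. It can therefore be joined within $L\cap H_0$ to a point of depth more than $D$ in a half-space $H_1$ of at most half the Euclidean diameter. Repeating this produces a ray ending within $2\operatorname{diam}H_0$ of $\xi$.
\end{proof}

The next lemma is the reason that the disks cannot pile up.

\begin{lem} \label{interleave}
Suppose that $(\Delta_n,x_n)$ and $(\Delta_n,x_n')$ converge to sheets $L$ and $L'$, and that the intrinsic distance from $x_n$ to $x_n'$ tends to infinity. Then $\pinf L\cap\pinf L'$ contains no arc.
\end{lem}

\begin{proof}
Suppose it does. By Lemma \ref{sheet}(3) there are distinct points $\xi_1,\xi_2,\xi_3,\xi_4$ in cyclic order on $\pinf P$, a curve $c$ in $L$ from $\xi_1$ to $\xi_3$, and a curve $c'$ in $L'$ from $\xi_2$ to $\xi_4$. Choose half-space neighborhoods $H_i$ of the $\xi_i$ with disjoint closures, so small that $c$ misses $H_2\cup H_4$ and $c'$ misses $H_1\cup H_3$. Truncate $c$ and $c'$ at points of depth more than $D$ in these half-spaces.

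For large $n$ the truncated curves give paths in $\Delta_n$ with the same properties. They are disjoint, because each stays at bounded intrinsic distance from its base point. By Lemma \ref{trap}(2) we can extend them inside the $H_i$ until they reach $\partial\Delta_n$. The circles $\partial\Delta_n$ converge to $\pinf P$, so the four endpoints occur in the same cyclic order as the $\xi_i$. We have found two disjoint paths in a disk whose endpoints interleave on the boundary, which is impossible.
\end{proof}

\begin{prop} \label{converge}
A subsequence of the $\Delta_n$ converges smoothly and with multiplicity one to a least area plane $S\subset N_D(P)$ that separates the two components of $\HH\setminus N_D(P)$.
\end{prop}

\begin{proof}
Fix a ball $W$. By Lemmas \ref{sheet}(2) and \ref{interleave}, there is a bound on the number of sequences in $\Delta_n\cap W$ whose pairwise intrinsic distances tend to infinity along a common subsequence. After passing to a subsequence, $\Delta_n\cap W$ therefore stays within bounded intrinsic distance of finitely many sequences. Do this for an exhaustion by balls and diagonalize. The limit set of the $\Delta_n$ is then a locally finite union of sheets, each properly immersed.

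Since the $\Delta_n$ are embedded, (F3) shows that any two local pieces of sheets that meet must coincide. So the images of the sheets are properly embedded surfaces, pairwise disjoint or equal. Each image is finitely covered by a plane. The covering is trivial, because a surface covered by the plane has torsion-free fundamental group.

Take points $a^\pm$ in the two components of $\HH\setminus N_D(P)$. For large $n$ the disk $\Delta_n$ separates them in $B_n$, so the union of the sheets separates them. One of the sheets, $S$, must do so by itself. Otherwise a path from $a^-$ to $a^+$ would cross each sheet an even number of times, and could be rerouted alongside the sheets so as to miss all of them. This $S$ meets every geodesic normal to $P$, so $\pinf S=\pinf P$. By Lemmas \ref{sheet}(2) and \ref{interleave}, every bounded sequence in $\Delta_n$ now stays at bounded intrinsic distance from the base points that define $S$. This gives the convergence.
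\end{proof}

\subsection{Uniform Estimates}
Let $\mathscr S(P)=\mathscr S_g(P)$ be the set of all planes obtained from Proposition \ref{converge}, for all choices of $g_n\to g$, $P_n\to P$ and $B_n$. It is nonempty, and $\gamma\mathscr S(P)=\mathscr S(\gamma P)$ for $\gamma\in\Gamma$. From now on convergence of planes means smooth convergence with multiplicity one on compact sets.

\begin{cor} \label{compact}
If $g_n\to g$, $P_n\to P$ and $S_n\in\mathscr S_{g_n}(P_n)$, then a subsequence of the $S_n$ converges to a member of $\mathscr S_g(P)$. For $g$ in a compact set of metrics, the planes $S\in\mathscr S_g(P)$ have uniformly bounded geometry and embedded tubular neighborhoods of uniform width. The orthogonal projections $\pi:S\to P$ are quasi-isometries with uniform constants.
\end{cor}

\begin{proof}
The first statement follows from Proposition \ref{converge} by a diagonal argument. Since $\Gamma$ moves every point into a fixed compact set, it implies the uniform geometry and tubular neighborhoods. As the limits are connected, it also shows that points of $S$ at bounded distance in $\HH$ are at uniformly bounded intrinsic distance. Now $\pi$ is Lipschitz and onto, and $S\subset N_D(P)$. Lifting a chain of points along a geodesic of $P$ shows that $\pi$ is a quasi-isometry.
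\end{proof}

\section{Construction of the Lamination} \label{lamination}

\subsection{Generic Uniqueness}
Call $P$ \textit{regular} if $\mathscr S(P)$ has only one element, which we then denote by $S(P)$. The next lemma is a variant of the argument in \cite{cosk}.

\begin{lem} \label{generic}
A plane $P$ is regular if and only if $\pinf P$ is spanned by only one least area plane. Almost every $P\in\mathcal P$ is regular.
\end{lem}

\begin{proof}
Least area planes spanning disjoint circles are disjoint. Indeed their intersection is compact, so by (F3) it would be a finite graph with no free ends. It would then contain a Jordan curve, contrary to (F4).

Take a stack through $P$ and choose $S_t\in\mathscr S(P_t)$. By what we just showed, a least area plane spanning $\pinf P$ lies below $S_t$ for $t>0$ and above $S_t$ for $t<0$. If $P$ is regular then $S_t\to S(P)$ as $t\to0$, so that plane is $S(P)$. The converse is immediate.

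Fix a countable basis of open balls. If $P_t$ is not regular, then some ball $W$ of the basis meets a plane $S_t'\in\mathscr S(P_t)$ and lies on one side of $S_t$. The same ball and the same side cannot occur for two values $t<t'$. For instance, if $W$ lies above $S_{t'}$ then it misses $S_t'$, which lies below $S_{t'}$. So a stack contains only countably many planes that are not regular.

Given a closed ball inside an open ball, consider the set of $P$ for which one member of $\mathscr S(P)$ meets the first and another misses the second. It is closed by Corollary \ref{compact}. The planes that are not regular thus form a countable union of closed sets. Since $\mathcal P$ is locally smoothly fibered by stacks, Fubini's theorem finishes the proof.
\end{proof}

Let $\mathscr L$ be the set of limits of convergent sequences $S(P_n)$ with $P_n$ regular. It is $\Gamma$-invariant and closed under limits. It contains a member of $\mathscr S(P)$ for every $P$, and only one if $P$ is regular.

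\subsection{Transversality}
\begin{prop} \label{transverse}
Distinct members of $\mathscr L$ are nowhere tangent.
\end{prop}

\begin{proof}
Suppose that $S=\lim S(P_n)$ and $S'=\lim S(P_n')$ are distinct and tangent at $p$. Then $P_n\neq P_n'$ for large $n$. For regular $P$, the disks $\Delta(P,B)$ converge to $S(P)$ as the radius of a ball $B$ with fixed center tends to infinity. We can therefore choose balls $B_n$, the same for both sequences, so that
\[
\Delta_n=\Delta(P_n,B_n)\to S,\qquad\Delta_n'=\Delta(P_n',B_n)\to S'.
\]
We also choose the radii so that the round circles $\partial\Delta_n$ and $\partial\Delta_n'$ are not tangent. They then meet in at most two points, and by (F1) the disks are transverse there.

By (F3), $Z_n=\Delta_n\cap\Delta_n'$ is a finite graph whose only free ends are those points. By (F4) it has no cycles. So $Z_n$ is empty or a single arc, and the disks are transverse along it.

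In coordinates at $p$, the planes $S$ and $S'$ are graphs over a small disk $\{|y|\leq\rho\}$. By (F3) we may assume that their intersection consists of $2k\geq4$ arcs from $p$, transverse to all circles $|y|=r$. Fix $\eta<\rho/4$. For large $n$, each of $\Delta_n$ and $\Delta_n'$ is a single graph near $p$. The part of $Z_n$ over $\{\eta\leq|y|\leq\rho\}$ consists of $2k$ arcs, which we call arms. The part over $\{|y|\leq\eta\}$ therefore has $k\geq2$ components. Let $\alpha$ be the subarc of $Z_n$ that runs between two consecutive ones. It has both endpoints over $\{|y|=\eta\}$, it does not otherwise meet the two graphs over $\{|y|\leq\eta\}$, and it contains an arm.

Let $\beta\subset\Delta_n$ and $\beta'\subset\Delta_n'$ be the arcs over the chord joining the endpoints of $\alpha$. The Jordan curves $\alpha\cup\beta$ and $\alpha\cup\beta'$ bound subdisks $E\subset\Delta_n$ and $E'\subset\Delta_n'$. The vertical strip between $\beta$ and $\beta'$ has area at most $C\eta^2$, so
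\[
\operatorname{Area}(E')\leq\operatorname{Area}(E)+C\eta^2.
\]
Replace $E$ in $\Delta_n$ by the union of $E'$ and the strip. This gives a disk with the same boundary and area at most $\operatorname{Area}(\Delta_n)+2C\eta^2$.

In a ball of fixed size around the point of the arm over $|y|=\rho/2$, the new disk contains half of $\Delta_n$ joined to half of $\Delta_n'$. These meet at an angle bounded away from $0$ and $\pi$, because $S$ and $S'$ are transverse there. Rounding the crease lowers the area by an amount $c>0$ independent of $\eta$ and of large $n$. If $2C\eta^2<c$, this contradicts the minimality of $\Delta_n$.
\end{proof}

\subsection{Local Product Charts}
Let $\tilde\Lambda\subset Gr_2(\HH)$ be the union of the lifts of the members of $\mathscr L$. It is closed and $\Gamma$-invariant, and we let $\Lambda_g$ be its quotient. By Proposition \ref{transverse} each point of $\tilde\Lambda$ lies on exactly one lifted plane. By Corollary \ref{compact} this plane depends continuously on the point.

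Near a given point of $\tilde\Lambda$, the planes through nearby points are thus locally the graphs of functions over a fixed disk. Each function $f_j$ is determined by its 1-jet $j$ at the center and depends continuously on $j$ in the $C^\infty$ topology. The map sending $(y,j)$ to the 1-jet of $f_j$ at $y$ is continuous and injective, and its image is a neighborhood of the given point in $\tilde\Lambda$. These maps are lamination charts for $\Lambda_g$.

\subsection{The Semiconjugacy}
We use two known theorems. Candel \cite{candel} proved that if all leaves of a compact Riemannian surface lamination are conformally covered by the disk, then the leafwise Poincar\'e metric is continuous. Douady and Earle \cite{de} extend every homeomorphism $f$ between the ideal boundaries of two hyperbolic planes to a diffeomorphism $E(f)$ of the planes. Their extension commutes with isometries on both sides and depends continuously on $f$.

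A closed curve in $\HH$ bounds a cone whose hyperbolic area is at most its hyperbolic length. Each $S\in\mathscr L$ therefore satisfies a linear isoperimetric inequality, and so is conformally a disk. By Candel's theorem and the compactness of $\Lambda_g$, the conformal diffeomorphisms $F:\mathbb H^2\to S$ are uniformly bi-Lipschitz. If $S\in\mathscr S(P)$, then by Corollary \ref{compact} the map $\pi\circ F:\mathbb H^2\to P$ is a uniform quasi-isometry. Let $f$ be its boundary homeomorphism, and put
\[
\psi_S=E(f)\circ F^{-1}:S\to P,\qquad\tilde\Psi(x,T_xS)=(\psi_S(x),T_{\psi_S(x)}P).
\]
The diffeomorphism $\psi_S$ does not depend on the choice of $F$, and $\tilde\Psi$ is $\Gamma$-equivariant.

To check continuity, let $S_n\to S$ and $x_n\to x$ with $x_n\in S_n$, and normalize $F_n(0)=x_n$. A subsequence of the $F_n$ converges to a conformal diffeomorphism onto $S$. The uniform quasi-isometries $\pi_n\circ F_n$ converge locally uniformly, so their boundary maps converge uniformly. Hence $\psi_{S_n}(x_n)\to\psi_S(x)$.

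The quotient map $\Psi$ is onto because $\mathscr L$ meets every $\mathscr S(P)$. With Lemma \ref{generic}, this proves the first part of Theorem \ref{main}.

\section{When the Lamination is a Foliation} \label{foliation}
We now finish the proof of Theorem \ref{main}. Clearly (c) implies (b).

Assume (b). Then every $P$ is regular, so $\Psi$ is a continuous bijection of compact spaces and hence a homeomorphism. Thus $\Lambda_g$ is a closed 5-manifold inside the connected 5-manifold $Gr_2(M)$. By invariance of domain $\Lambda_g=Gr_2(M)$, and (a) holds with conjugating map $\Psi^{-1}$.

Assume (a), with conjugating map $\Phi$. The kernel of $\pi_1(Gr_2(M))\to\Gamma$ is the set of torsion elements, so $\Phi$ induces an automorphism of $\Gamma$. By Mostow rigidity we may precompose $\Phi$ with the map induced by an isometry of $g_{hyp}$, which preserves $\mathcal F$, and so assume that $\Phi$ has a $\Gamma$-equivariant lift to $Gr_2(\HH)$. Projecting to $\HH$ gives maps $\iota_P:P\to\HH$ that depend continuously on $P$ and move points a uniformly bounded distance. The image $\Sigma(P)$ of $\iota_P$ is a properly immersed minimal surface.

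Let $Y$ be a connected properly immersed minimal surface with $\pinf Y\subset\pinf P$, and take a stack through $P$. Suppose that $Y$ meets $\Sigma(P_t)$ for some $t>0$. By (\ref{bounded}) there is a largest such $t$. The two surfaces have different accumulation sets at infinity, so by (F3) they cross transversely somewhere. A transverse crossing of an arc with a disk persists under $C^0$ perturbation of the disk. So $Y$ also meets $\Sigma(P_{t'})$ for some $t'>t$, a contradiction. The same argument applies to $t<0$.

The maps $\iota_{P_t}$ fit together into a continuous map $\HH\to\HH$ at bounded distance from the identity, and such a map is onto. So the $\Sigma(P_t)$ cover $\HH$, and $Y\subset\Sigma(P)$. By (F3), $Y=\Sigma(P)$. This proves (c). It also shows that $\Sigma(P)=S(P)$, so the foliation is the one we constructed. \qed

\section{Stability of the Foliations} \label{stabsect}

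\subsection{The Principal Eigenvalue}
Let $g$ be foliated. By Corollary \ref{compact}, a function $v$ on a leaf $S=S(P)$ with small $C^2$ norm has an embedded normal graph. The upward component of the mean curvature vector of this graph satisfies
\begin{equation} \label{meancurv}
\mathcal H(v)=Jv+O(|v|^2+|\nabla v|^2+|\nabla^2v|^2)
\end{equation}
pointwise, with uniform constants. We use the following maximum principle.

\begin{itemize}
\item[(MP)] Let $\mathcal J$ be a uniformly elliptic second order operator on $S$ with bounded coefficients. Suppose that $\mathcal J\phi\leq-c<0$ for some $\phi$ that is bounded in $C^2$ and has positive infimum. Then every bounded $C^2$ function $w$ with $\mathcal Jw\geq0$ is nonpositive.
\end{itemize}

To see this, suppose that $q=w/\phi$ has positive supremum. Since $S$ has bounded curvature, Omori's theorem \cite{omori} gives points at which $q\to\sup q$, $\nabla q\to0$ and $\nabla^2q\leq o(1)$. At those points $\mathcal Jw\leq o(1)-c\sup q$, a contradiction.

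Write $\lambda=\lambda(g)$. Evaluating at the minimum of a test function shows that $\lambda\geq\min V$. By the definition of $\lambda$, (MP) applies to $J-\mu$ for every $\mu>\lambda$.

\begin{lem} \label{eigen}
For $\mu>\lambda$, the equation $(J-\mu)\phi_\mu=-1$ has a unique bounded solution on each leaf. These solutions form a test function on $Gr_2(M)$, and $\max\phi_\mu\geq1/(\mu-\lambda)$. Some leaf carries a bounded positive solution of $Ju=\lambda u$.
\end{lem}

\begin{proof}
Take a test function $\phi$ with $(J-\mu)\phi\leq-1$. The solutions of the Dirichlet problems on an exhaustion of a leaf, with zero boundary values, lie between $0$ and $\phi$. They subconverge to a solution $\phi_\mu\geq0$. It is positive, since at a zero we would have $\Delta\phi_\mu=-1$. It is unique by (MP). Uniqueness and the Schauder estimates show that it is $\Gamma$-invariant and varies continuously with the leaf, along with its derivatives.

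Using $\phi_\mu$ as a test function gives $\lambda\leq\mu-1/\max\phi_\mu$. Now let $\mu\searrow\lambda$, divide $\phi_\mu$ by its maximum, and take a limit based at maximum points. The result is a solution of $Ju=\lambda u$ with $0\leq u\leq1=\max u$. It is positive by the Harnack inequality.
\end{proof}

\begin{lem} \label{nonpos}
We have $\lambda\leq0$, with equality if and only if $g$ is degenerate.
\end{lem}

\begin{proof}
Suppose that $\lambda>0$, and let $u$ on $S(P)$ be given by Lemma \ref{eigen}. The Harnack and Schauder estimates give $|\nabla u|+|\nabla^2u|\leq Cu$. So by (\ref{meancurv}), $\mathcal H(su)=s\lambda u+O(s^2u^2)$ is positive for small $s>0$.

The graph of $su$ lies above $S(P)$, and the leaves over a stack through $P$ cover $\HH$. So the graph meets $S(P_t)$ for some $t>0$, and by (\ref{bounded}) there is a largest such $t$. For that $t$ the graph touches the minimal surface $S(P_t)$ from below. This contradicts $\mathcal H(su)>0$.

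If $\lambda=0$ then $u$ is a bounded Jacobi field. If $\lambda<0$ then there are none, by (MP).
\end{proof}

For nondegenerate $g$ we put $N(g)=\max\phi_0$, where $J\phi_0=-1$. Evaluating at the minimum of $\phi_0$ gives $\phi_0\geq1/\max|V|$.

\subsection{Perturbing the Metric}
The next proposition extends Lowe's barrier argument. His parallel surfaces are replaced by graphs of multiples of $\phi_0$.

\begin{prop} \label{perturb}
Suppose that $g_n$ and $g_n'$ converge smoothly to the same metric, and that the $g_n$ are foliated and nondegenerate with $N(g_n)$ bounded. Then for large $n$ the metric $g_n'$ is foliated and nondegenerate. Its leaves are at Hausdorff distance at most $C\|g_n-g_n'\|_{C^1}$ from the corresponding leaves for $g_n$, with $C$ independent of $n$.
\end{prop}

\begin{proof}
Let $S_n(P)$, $J_n$ and $\phi_n$ be the leaves, the Jacobi operator and the function $\phi_0$ for $g_n$. The $\phi_n$ are bounded away from zero, and are bounded with all their leafwise derivatives, uniformly in $n$. Put $\epsilon_n=\|g_n-g_n'\|_{C^1}$, which we may assume is positive. By (\ref{meancurv}), the graph of $s\phi_n$ over a leaf has $g_n'$-mean curvature at most $-s+Cs^2+C\epsilon_n$. This is negative for $s=2C\epsilon_n$ and large $n$. Fix this value of $s$.

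Let $S'\in\mathscr S_{g_n'}(P)$. Take a stack through $P$ and let $\Sigma_t$ be the graph of $s\phi_n$ over $S_n(P_t)$. These surfaces vary continuously with $t$. If $S'$ had a point above $\Sigma_0$, then by (\ref{bounded}) there would be a largest $t>0$ for which $S'$ has a point on or above $\Sigma_t$. Then $S'$ would touch $\Sigma_t$ from below, which the sign of the mean curvature forbids. Arguing in the same way from the other side, we find that $S'$ lies between the graphs of $\pm s\phi_n$ over $S_n(P)$.

Since $S'$ has bounded geometry, its normal projection to $S_n(P)$ is a proper local diffeomorphism for large $n$, and hence a diffeomorphism. So $S'$ is the graph of a function $v$ with $|v|\leq s\phi_n$. By interpolation, all derivatives of $v$ tend to zero as $n\to\infty$, uniformly in $P$ and $S'$.

The difference $w$ of two such functions is bounded and solves a linear equation $\mathcal Jw=0$. The coefficients of $\mathcal J$ differ from those of $J_n$ by terms that tend uniformly to zero. So $\mathcal J\phi_n\leq-1/2$ for large $n$, and (MP) gives $w=0$. Every $P$ is thus regular for $g_n'$, and $g_n'$ is foliated by Theorem \ref{main}. The Jacobi operator of $S'$, transported to $S_n(P)$, is also uniformly close to $J_n$. So (MP) shows that $g_n'$ is nondegenerate.
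\end{proof}

\subsection{Proof of Theorem \ref{path}}
The hyperbolic metric is nondegenerate, since $V=-2$. By Proposition \ref{perturb} with $g_n$ constant, the set of $t$ for which $g_t$ is foliated and nondegenerate is open. If it is not all of $[0,1]$, let $T$ be the least element of its complement.

We must have $N(g_t)\to\infty$ as $t\nearrow T$, for otherwise Proposition \ref{perturb} would apply with $g_n'=g_T$. Divide the functions $\phi_0$ for the metrics $g_t$ by their maxima, and use $\Gamma$ to move maximum points into a compact set. By Corollary \ref{compact}, a subsequence of the leaves through these points converges to a $g_T$-least area plane. The normalized functions subconverge to a Jacobi field $u$ with $0\leq u\leq1=\max u$, which is positive by the Harnack inequality. \qed

\subsection{Proof of Theorem \ref{stability}}
Lemma \ref{nonpos} gives $\lambda\leq0$ and the equivalence of (i) and (ii). Proposition \ref{perturb} shows that these imply (iii). Now assume (iii).

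Planes with trivial stabilizer in $\Gamma$ are dense in $\mathcal P$. Let $P$ be one of them, let $S=S(P)$, and let $K\subset S$ be a compact disk. By Proposition \ref{transverse}, the set of points of $K$ that lie on a translate $\gamma K$ with $\gamma\neq1$ is compact and has area zero. Let $\psi$ be a smooth function with $0\leq\psi\leq1$, supported in the interior of $K$ away from this set.

Fix a compactly supported smooth function $\chi$ with $\chi(0)=0$ and $\chi'(0)=1$. In normal coordinates $(y,r)$ about $S$, consider $\delta\psi(y)\chi(r/\delta)$. For small $\delta$, the nontrivial translates of its support miss both that support and $K$. Summing over $\Gamma$ gives a smooth function $f$ on $M$ with $\partial_\nu f=\psi$ on $K$. Its $C^1$ norm is bounded independently of $P$, $K$ and $\psi$.

For small $s>0$, condition (iii) shows that the leaf for $e^{sf}g$ spanning $\pinf P$ is the graph of a function $v_s$ on $S$ with $|v_s|\leq C_1s$. Here $C_1$ is independent of $P$, $K$ and $\psi$. The minimal surface equation for $e^{sf}g$ reads $\mathcal H(v_s)=s\,\partial_{\nu_s}f$, where $\nu_s$ is the unit normal to the graph. By the Schauder estimates, $v_s/s$ subconverges as $s\to0$ to a solution of $Jw=\partial_\nu f$ with $|w|\leq C_1$. Now let $K$ exhaust $S$ and let $\psi\to1$ almost everywhere. The interior $W^{2,p}$ estimates give a function on $S$ with
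\[
Jw=1,\qquad|w|\leq C_1.
\]

Suppose that $\lambda=0$. For $0<\mu<1/(2C_1)$ we have
\[
(J-\mu)(\phi_\mu+2w)=1-2\mu w\geq0,
\]
so $\phi_\mu\leq2C_1$ on $S$ by (MP). This holds on a dense set of leaves, and hence everywhere. But $\max\phi_\mu\geq1/\mu>2C_1$ by Lemma \ref{eigen}. This contradiction proves (i). \qed

\section{Examples of Metrics that are Not Foliated} \label{exsect}

\subsection{Introduction}
We twist the metric slowly across a thick spherical shell. Seen from inside the shell, a round circle at infinity then looks like a curve that bounds no area-minimizing plane. This is incompatible with the following lemma.

\begin{lem} \label{minimizing}
If $g$ is negatively curved and foliated, then each $S(P)$ is area-minimizing among all integral currents.
\end{lem}

\begin{proof}
Let $\Delta\subset S(P)$ be a compact subdisk and $Y$ an area-minimizing integral current with the same boundary. Its support is compact, and is a smooth minimal surface away from $\partial\Delta$ \cite{simon}. The leaves $S(P_t)$ with $t\neq0$ miss $\partial\Delta$, so the argument of Section \ref{foliation} shows that they miss $Y$. Thus $Y$ is supported in $S(P)$, and $Y=\Delta$ by the constancy theorem.
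\end{proof}

\subsection{Twisting the Metric in a Shell}
Write $g_{hyp}=dr^2+\sinh^2(r)\,\sigma$ in polar coordinates $(r,z)$, where $\sigma$ is the round metric on $S^2$, and let $B_r$ be the ball of radius $r$ about the origin. Let $\{f_t:t\in[0,1]\}$ be a smooth isotopy of $S^2$ starting at the identity. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $\ell$ put
\[
G_t=dr^2+\sinh^2(r)\,f_{t\chi(r/\ell)}^*\sigma,\qquad F_t(r,z)=(r,f_{t\chi(r/\ell)}(z)).
\]
The metric $G_t$ is hyperbolic on $B_\ell$ and equals $F_t^*g_{hyp}$ outside $B_{2\ell}$. So $g_t=(F_t)_*G_t$ agrees with $g_{hyp}$ outside the shell $\{\ell\leq r\leq2\ell\}$. It defines a smooth path of metrics, starting at $g_{hyp}$, on any $M$ that contains an embedded ball of radius greater than $2\ell$.

The radial lines are $G_t$-geodesics. The sphere of radius $r$ has intrinsic curvature $1/\sinh^2r$. Its shape operator is $\coth r$ times the identity, up to an error that is supported in the shell and is $O(1/\ell)$ together with its first derivatives. The Riccati, Gauss and Codazzi equations show that all sectional curvatures of $G_t$ are $-1+O(1/\ell)$. The constants depend only on the isotopy.

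\subsection{Choice of the Isotopy}
Let $\Pi_\pm$ be two geodesic planes perpendicular to a diameter of $\HH$, on opposite sides of the origin. Take them so close together that $\Pi_+\cup\Pi_-$ is not area-minimizing, as one sees by replacing two unit disks with a short cylinder. Their circles $C_\pm$ cut $S^2$ into two caps and an annulus. Let $b$ be an arc of a meridian crossing the annulus, and put $X=C_+\cup b\cup C_-$. Let $\gamma_n$ be smooth Jordan curves converging to $X$, obtained by joining the caps with thinner and thinner bands around $b$.

Fix a geodesic plane $P$ through the origin, and assume that $\epsilon<1/2$. For each $n$ choose an isotopy with $f_1(\gamma_n)=\pinf P$. Then choose $\ell_n\geq n$ so large that the curvatures along the path lie in $(-1-\epsilon,-1+\epsilon)$. The constant $D$ of Section \ref{planes} for the metric $g_1$ depends on $n$, but not on the manifold $M$ in which the shell is placed. We can therefore choose $R_n>2\ell_n$ so large that $F_1^{-1}(N_D(P)\cap\partial B_{R_n})$ lies in the radial cone $K_n$ over the closed $1/n$-neighborhood of $\gamma_n$.

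\subsection{Proof of Theorem \ref{example}}
We claim that $R=R_n$ works for some $n$. If not, then for each $n$ there is a manifold containing an embedded ball of radius $R_n$ on which $g_1$ is foliated. Put
\[
S_n=F_1^{-1}(S(P)\cap B_{R_n}).
\]
This is a compact $G_1$-minimal surface with boundary in $K_n$, and it is area-minimizing by Lemma \ref{minimizing}.

The metric $G_1$ has curvature in $[-3/2,-1/2]$. The set $K_n$ is a union of geodesic rays from one point, so it is quasiconvex with a universal constant. In a Hadamard manifold of pinched negative curvature, the convex hull of a closed quasiconvex set lies within a distance of it that depends only on the quasiconvexity and pinching constants \cite[Proposition 2.5.4]{bowditch}. So $S_n$ lies within a $G_1$-distance $D_0$ of $K_n$, with $D_0$ independent of $n$.

Let $E_n$ be the side of $S_n$ that contains the caps on $\partial B_{R_n}$, away from $K_n$. The metric is hyperbolic on $B_n$. So a subsequence of the $E_n$ converges to a set $E\subset\HH$ of least perimeter, and the boundaries converge smoothly with multiplicity one \cite{simon}. The distance to $K_n$ is nondecreasing along radial rays. It follows that $E$ contains a neighborhood in $\HH$ of each point of the open caps, and misses a neighborhood of each point of the open annulus outside $b$. In particular $\pinf(\partial E)\subset X$.

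Next we show that $\partial E$ does not accumulate at interior points of $b$. Use the upper half-space model, with $b$ contained in the line $\{w_2=0\}$. Near an interior point of $b$, the annulus contains round disks of a fixed radius $r_0$ tangent to $b$ on either side. By the convex hull property, $E$ misses the open half-spaces over these disks. So near this point $E$ is contained in $\{|w_2|\leq z^2/r_0\}$, a region whose hyperbolic width tends to zero with $z$. But a set of least perimeter occupies a definite volume in every unit ball centered on its boundary. Hence $\pinf(\partial E)\subset C_+\cup C_-$.

Since $S(P)$ is a minimal plane in a Hadamard manifold, the convex hull property shows that the components of $S_n\cap B_r$ are disks for generic $r$ and large $n$. The same is then true of $\partial E\cap B_r$. For large $r$, the boundary of such a disk is a connected curve close to $C_+\cup C_-$, and so is close to just one of the two circles. Letting $r\to\infty$ and using the convex hull property again, we find that each component of $\partial E$ is $\Pi_+$ or $\Pi_-$. Both occur, because $\partial E$ separates each cap from the annulus. So $\Pi_+\cup\Pi_-$ is area-minimizing, a contradiction. This proves the claim.

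It remains to prove the last statement of the theorem. Since $g_1$ is not foliated, the second alternative of Theorem \ref{path} holds. Suppose that $V\leq0$ on all leaves for all $t<T$. Then $V\leq0$ on the limiting plane at time $T$, and as we noted after Theorem \ref{path}, this forces $V\equiv0$ on it. The plane is connected and unbounded, so an open piece of it lies outside all lifts of the shell. That piece is a minimal surface in hyperbolic space with $|A|^2=2$. Its Hopf differential is holomorphic with constant nonzero norm, so the piece is flat. But the Gauss equation says that its curvature is $-2$. Therefore $\max V>0$ at some time $t<T$. \qed

\end{document}
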